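# Poles of local zeta functions on non-degenerate complete intersections: a proof without resolution or fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zúñiga-Galindo used a toric resolution to locate the poles of the local zeta function of an analytic function on a non-degenerate $p$-adic submanifold. We give a short proof that uses no resolution, no subdivision into cones and no summation over cones. We apply one difference operator for each compact facet of the Newton polyhedron. By compactness, their product annihilates the integral over every small ball about the origin. The proof also shortens the list of candidate poles and works in every characteristic.

## 1. The theorem

Let $K$ be a non-Archimedean local field with valuation ring $O$, uniformizer $\pi$ and residue field of order $q$. Put $T=(K^\times)^n$ and $S=(O^\times)^n$, and let $1\le l\le n$. Given a continuous character $\chi$ of $O^\times$, put
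$$t=q^{-s},\qquad \omega(\pi^ju)=t^j\chi(u)\quad(u\in O^\times),\qquad \omega(0)=0.$$
A *test function* is a locally constant, compactly supported function on $K^n$. We allow its values to lie in $\mathbb C[t]$.

For an analytic map $F=(F_1,\dots,F_l)$, let $V_F=\{F_1=\dots=F_{l-1}=0\}$. Where $dF_1,\dots,dF_{l-1}$ are independent, $V_F$ carries the Gel'fand–Leray measure $\mu_F$. In any local coordinates $y$ with $y_i=F_i$ for $i<l$, it is
$$d\mu_F=|\det(\partial y/\partial x)|^{-1}\,dy_l\cdots dy_n .$$
The local zeta function is
$$Z(F,\phi)=\int_{V_F}\phi\,\omega(F_l)\,d\mu_F .$$
Call $F$ *regular at $x$* if the following holds for both $r=l-1$ and $r=l$: if $F_1,\dots,F_r$ vanish at $x$, then their differentials at $x$ are independent.

Fix $f=(f_1,\dots,f_l)$, analytic near $0$, with $f(0)=0$ and $f_i=\sum_m c_{i,m}x^m$. Let $\Gamma_i$ be the convex hull of $\operatorname{supp}f_i+\mathbb R_{\ge0}^n$, and let $\Gamma=\Gamma_1+\dots+\Gamma_l$. For $k\in\mathbb R_{\ge0}^n$ put
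$$d_i(k)=\min_{m\in\operatorname{supp}f_i}\langle k,m\rangle,\qquad |k|=\sum_jk_j,\qquad \nu(k)=|k|-\sum_{i<l}d_i(k).$$
The *face map* $f_k=(f_{1,k},\dots,f_{l,k})$ keeps the terms of each $f_i$ with $\langle k,m\rangle=d_i(k)$. We assume:

* **(H1)** $f$ is convenient: each $f_i$ contains a pure power of each variable.
* **(H2)** $f$ is non-degenerate: $f_b$ is regular on $T$ for every $b\in\mathbb Z_{>0}^n$.
* **(H3)** $V_f$ is smooth: $df_1,\dots,df_{l-1}$ are independent along $V_f$.

A *facet normal* is a primitive integral inner normal to a facet of $\Gamma$. Let $A$ be the set of facet normals with all coordinates positive. These belong to the compact facets.

**Theorem.** *Assume* (H1)–(H3).

1. *There is an open neighbourhood $U$ of $0$ such that $f$ is regular on $U\setminus\{0\}$.*
2. *For every such $U$, every $\chi$, and every test function $\Phi$ supported in $U$, we have, on $\operatorname{Re}s>0$,*
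$$(1-q^{-1}t)\prod_{a\in A}\bigl(1-q^{-\nu(a)}t^{d_l(a)}\bigr)\cdot Z(f,\Phi)\ \in\ \mathbb C[t,t^{-1}].$$

*Hence $Z(f,\Phi)$ is a rational function of $t$, and its poles in $s$ lie in*
$$\Bigl(-1+\frac{2\pi\sqrt{-1}}{\log q}\mathbb Z\Bigr)\ \cup\ \bigcup_{a\in A}\Bigl(-\frac{\nu(a)}{d_l(a)}+\frac{2\pi\sqrt{-1}}{d_l(a)\log q}\mathbb Z\Bigr).$$

### Previous results

The main theorem of Zúñiga-Galindo [Z2], the first theorem of its §4, is this last assertion for $\operatorname{char}K=0$ and $l\ge2$, with a larger set in place of $A$. That set consists of all strictly positive generators of a simple (unimodular) subdivision subordinate to $\Gamma$. The proof rests on the toric resolution of non-degenerate complete intersections, adapted from Oka [O]. It then pulls back the Gel'fand–Leray form and integrates chart by chart.

I know of no other proof in this generality. Segers and Zúñiga-Galindo [SZ] treat arbitrary submanifolds by Hironaka's theorem, and describe the poles by resolution data.

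More elementary proofs are known in special cases.

* For $l=1$, Denef [D] obtained the list of candidates given by the facets.
* Denef and Hoornaert [DH] gave an explicit formula for a polynomial that is non-degenerate over the residue field. They cut the domain into the shells $\{\operatorname{ord}x=k\}$ and sum over the lattice points of simplicial cones.
* That method is extended to complete intersections in [Z2, §6]. It requires polynomials that are non-degenerate over the residue field, trivial $\chi$, and $\Phi=1_{O^n}$ or $1_{\pi O^n}$.
* For one polynomial, [Z1] removes the residue field hypothesis, in any characteristic. It iterates the stationary phase formula and then inducts on the generators of the cones.

### What is new

The proof below uses the contraction principle, change of variables, Farkas' lemma and compactness. It replaces both the resolution and the summation over cones by a single recurrence, equation (4). It also gives a stronger statement:

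* The auxiliary rays of a subdivision give no additional poles.
* The characteristic of $K$ is arbitrary.
* Hypothesis (H3) can be dropped (Proposition 3).

Several ingredients are borrowed. Rescaling shells is the starting point of [DH, Z1]. Lemma 1 is a form of Hensel's lemma; for one polynomial compare [Z1, Lemma 2.4 and Corollary 2.5]. Cancelling a test function at the origin by subtracting a dilate is classical in Tate's local theory (see [W]). Using one operator for each facet is analogous to the integrations by parts in [NP, BFP], which continue Archimedean Mellin integrals of non-vanishing polynomials.

## 2. The proof

### Rescaling

Let $\mathcal R$ be the ring of power series over $K$ whose coefficients tend to $0$, normed by the largest absolute value of a coefficient. On $O^n$, this norm bounds both the values and the Lipschitz constant of a series. A dilation $x\mapsto\pi^ex$ preserves the hypotheses and the polyhedra, and multiplies $Z$ by a constant. So we may assume that $f$ is given on $O^n$ by an element of $\mathcal R^l$.

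For $k\in\mathbb N^n$ put
$$\pi^kx=(\pi^{k_1}x_1,\dots,\pi^{k_n}x_n),\qquad (\tau_k\phi)(x)=\phi(\pi^{-k}x),\qquad \lambda_k=q^{-\nu(k)}t^{d_l(k)}.$$
For a map $F$, define $F^k$ by
$$F^k_i(x)=\pi^{-d_i(k)}F_i(\pi^kx),$$
where the $d_i$ are always those of $f$. Substituting $x\mapsto\pi^kx$ gives
$$Z(F,\tau_k\phi)=\lambda_k\,Z(F^k,\phi).\tag{1}$$
Indeed, $dx$ contributes $q^{-|k|}$, each equation $F_i=0$ with $i<l$ contributes $q^{d_i(k)}$, and $\omega(F_l)$ contributes $t^{d_l(k)}$.

To reach the coordinate hyperplanes we allow infinite entries. A *weight* is an element $k\in(\mathbb N\cup\{\infty\})^n$ whose smallest entry $\min k$ is finite. We put $\pi^\infty=0$ and $\infty\cdot0=0$. Every nonzero point of $O^n$ is then $\pi^ku$ for a weight $k$ and some $u\in S$.

By $f(0)=0$ and (H1), there is a constant $C$ such that
$$\min k\le d_i(k)\le C\min k\qquad\text{for all }k\in[0,\infty]^n.\tag{2}$$
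So $f^k\in\mathcal R^l$ is defined for every weight:
$$f^k_i=\sum_{m\in\operatorname{supp}f_i}c_{i,m}\,\pi^{e_{i,m}(k)}x^m,\qquad e_{i,m}(k)=\langle k,m\rangle-d_i(k)\ge0 .$$

### Regular maps

**Lemma 1.** *Let $F$ be an analytic map that is regular on the support of a test function $\phi$.*

(a) *$Z(F,\phi)$ converges absolutely for $\operatorname{Re}s>-1$, and $(1-q^{-1}t)Z(F,\phi)\in\mathbb C[t,t^{-1}]$.*

(b) *Suppose $F\in\mathcal R^l$ and $\operatorname{supp}\phi\subset O^n$. Then every $G\in\mathcal R^l$ close enough to $F$ is regular on $\operatorname{supp}\phi$, and $Z(G,\phi)=Z(F,\phi)$ identically in $t$.*

*Proof.* The support is compact, and two balls are nested or disjoint. So it suffices to treat $\phi=1_D$, where $D=p+D_0$ is any sufficiently small ball about a point $p$ at which $F$ is regular. For (a), take $G=F$ in what follows.

If $p\notin V_F$, then $V_G$ misses $D$ when $D$ is small and $G$ is close to $F$, and there is nothing to prove.

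Let $p\in V_F$. Put $r=l$ if $F_l(p)=0$, and $r=l-1$ otherwise. Put
$$y_G=(G_1,\dots,G_r,\ x_{r+1}-p_{r+1},\dots,x_n-p_n).$$
After renumbering the variables, $y_F$ has an invertible derivative $L$ at $p$. Write $L^{-1}y_G(p+x)=x+\varepsilon_G(x)$. The series $\varepsilon_F$ has only terms of degree at least $2$. Hence, if $D$ is small and then $G$ is close to $F$, the map $\varepsilon_G$ sends $D_0$ into itself with Lipschitz constant at most $q^{-1}$.

By the contraction principle, $y_G$ maps $D$ bijectively onto the lattice $LD_0$. Its Jacobian has constant absolute value $|\det L|$. If $r=l-1$, we also arrange that $G_l(D)$ lies in the open set $F_l(p)\ker\chi$. Thus $G$ is regular on $D$, and
$$Z(G,1_D)=|\det L|^{-1}\int_\Lambda w\,dy_l\cdots dy_n,\qquad \Lambda=LD_0\cap\{y_1=\dots=y_{l-1}=0\},$$
where $w=\omega(F_l(p))$ if $r=l-1$, and $w=\omega(y_l)$ if $r=l$. The right side does not depend on $G$, which proves (b).

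If $r=l-1$, the integral is a constant times a power of $t$. If $r=l$, the coordinate $y_l$ maps the lattice $\Lambda$ onto some $\pi^eO$, so the integral is a constant times
$$\int_{\pi^eO}\omega(y)\,dy=\frac{(q^{-1}t)^e}{1-q^{-1}t}\int_{O^\times}\chi(u)\,du .$$
This proves (a). ∎

### Limits of rescalings

**Lemma 2.** *Every sequence of weights with $\min k\to\infty$ has a subsequence along which $f^k$ converges in $\mathcal R^l$ to a polynomial map $F$ such that*

* *$F$ is regular on $T$, and*
* *$F^a=F$ for some $a\in A$.*

*Proof.* Replacing the infinite entries of $k$ by large integers leaves $\min k$ and each $d_i(k)$ unchanged, and moves $f^k$ as little as we please. So assume $k\in\mathbb N^n$.

Choose a vertex $v=v_1+\dots+v_l$ of $\Gamma$, with $v_i\in\Gamma_i$, at which $\langle k,\cdot\rangle$ is minimal. By Farkas' lemma, $k$ is a non-negative combination of the normals of the facets through $v$. A linear form that is minimal on $\Gamma$ at $v$ is minimal on $\Gamma_i$ at $v_i$. So there are real numbers $\theta_a(k)\ge0$, indexed by the facet normals, with
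$$k=\sum_a\theta_a(k)\,a,\qquad d_i(k)=\sum_a\theta_a(k)\,d_i(a),\qquad e_{i,m}(k)=\sum_a\theta_a(k)\,e_{i,m}(a).\tag{3}$$

Pass to a subsequence on which every $\theta_a(k)$ converges in $[0,\infty]$. Let $I$ be the set of $a$ with limit $\infty$, and put $b=\sum_{a\in I}a$. By (2), $d_l(k)\to\infty$, so some $a\in I$ has $d_l(a)>0$. By (2) again, this $a$ lies in $A$. In particular $b\in\mathbb Z^n_{>0}$.

Let
$$E_i=\{m\in\operatorname{supp}f_i:\ e_{i,m}(a)=0\text{ for all }a\in I\}.$$
This set is non-empty: for $k$ late in the sequence, (3) shows that it contains every $m$ with $e_{i,m}(k)=0$. Therefore $E_i$ is exactly the set of $m\in\operatorname{supp}f_i$ that minimize $\langle b,m\rangle$. In other words, it is the finite set $\operatorname{supp}f_{i,b}$.

By (3), $e_{i,m}(k)\to\infty$ for $m\notin E_i$. For $m\in E_i$, the integer $e_{i,m}(k)$ has a finite limit, so it is eventually constant. Since $c_{i,m}\to0$, it follows that $f_i^k$ converges in norm to
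$$F_i(x)=\pi^{-d_i(\kappa)}f_{i,b}(\pi^\kappa x),$$
where $\kappa$ is any sufficiently late term of the sequence. This map is regular on $T$ by (H2). As $\operatorname{supp}F_i=E_i$, we have $F^a=F$ for every $a\in I$. ∎

### Proof of the Theorem

**Step 1: away from the origin.** The map $f^k$ is regular on $S$ whenever $\min k$ is large. Otherwise, Lemma 2 applied to a sequence of exceptions would contradict Lemma 1(b).

Let $x\ne0$ be small, and write $x=\pi^ku$ with $u\in S$. Then
$$f_i^k(u)=\pi^{-d_i(k)}f_i(x),\qquad \partial_jf^k_i(u)=\pi^{-d_i(k)}\pi^{k_j}\,\partial_jf_i(x).$$
So if $f_1,\dots,f_r$ vanish at $x$, with $r\in\{l-1,l\}$, their Jacobian matrix has a nonzero $r\times r$ minor that uses only columns $j$ with $x_j\neq0$. This proves part 1.

It also shows that if $x\in V_f$ and $x_j=0$, then $f_1,\dots,f_{l-1},x_j$ are part of a coordinate system at $x$. Hence the coordinate hyperplanes are $\mu_f$-null in a punctured neighbourhood of $0$. The origin itself contributes nothing to $Z$.

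**Step 2: the recurrence.** Consider the product of commuting operators
$$P=\prod_{a\in A}(\tau_a-\lambda_a).$$
Let $F$ and $a$ be as in Lemma 2. We can write $P1_S=(\tau_a-\lambda_a)\phi$, with $\phi$ a test function supported in $T\cap O^n$. Since $F^a=F$, equation (1) gives $Z(F,P1_S)=0$.

It follows that there is an integer $M$ with $Z(f^k,P1_S)=0$ whenever $\min k\ge M$. Otherwise, Lemma 2 applied to a sequence of exceptions would again contradict Lemma 1(b). By (1),
$$Z(f,P\tau_k1_S)=0\qquad(k\in\mathbb N^n,\ \min k\ge M).$$

Enlarge $M$ so that the ball $B=\pi^MO^n$ lies in $U$ and in the neighbourhood of Step 1. Off the coordinate hyperplanes, these functions $\tau_k1_S$ sum to $1_B$. Countable additivity, applied to each of the finitely many terms of $P$, gives
$$Z(f,P1_B)=0.\tag{4}$$

**Step 3: conclusion.** The value of $P1_B$ at the origin is $\Delta=\prod_{a\in A}(1-\lambda_a)$. So the test function
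$$\psi=\Delta\Phi-\Phi(0)\,P1_B$$
vanishes at $0$. Being locally constant, it is supported in $U\setminus\{0\}$, where $f$ is regular. By (4), $\Delta\,Z(f,\Phi)=Z(f,\psi)$. Lemma 1(a) now gives part 2. ∎

## 3. The statements of [Z2]

**The local theorem.** In [Z2], regularity of the face maps $f_b$ is required only at points of $T$ near $0$. This implies (H2), because $(f_b)^b=f_b$ and $\pi^{jb}x\to0$ as $j\to\infty$. Every facet normal is a generator of every simple subdivision subordinate to $\Gamma$. So our list of poles is contained in the list of [Z2]. The neighbourhood $U$ depends on neither $\Phi$ nor $\chi$.

**The global version.** The remark following that theorem allows $U=K^n$ when $f$ is polynomial and $f_b$ is regular on $T$ for all $b\ge0$, including $b=0$. To recover it, let $x\ne0$. Put $b_j=1$ if $x_j=0$, and $b_j=0$ otherwise. By (2), $d_i(b)=0$, so $f_b$ is obtained from $f$ by setting the variables with $b_j=1$ to zero. Regularity of $f_b$ at $x+b\in T$ then implies regularity of $f$ at $x$. Hence part 2 applies with $U=K^n$.

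**The new list can be strictly shorter.** In characteristic $0$, take
$$f_1=x^2+y^3+z,\qquad f_2=2x^2+3y^3+z.$$
Here (H1) and (H3) are clear. Hypothesis (H2) holds because all entries and all $2\times2$ minors of the coefficient matrix are nonzero. We have $A=\{(3,2,6)\}$, so the candidate real parts are $-1$ and $-5/6$.

The vector $(1,1,1)$ lies in the normal cone spanned by $(3,2,6)$, $(1,0,0)$ and $(0,1,0)$. It is not a sum of two nonzero lattice points of that cone, so it is a generator of every simple subdivision. The list of [Z2] therefore always contains the further real part $-2$.

## 4. Two complements

Neither result in this section is needed for the Theorem.

**Proposition 3.** *The Theorem holds without* (H3), *if the integral is taken over $V_f\setminus\{0\}$ and $\operatorname{Re}s\ge lC$, with $C$ as in* (2).

*Proof.* We used (H3) only to know that the integral converges absolutely near $0$. Take $\chi=1$ and $s=lC$. Then $\lambda_k\le q^{-|k|}$ by (2). By Lemmas 1 and 2, there is an $M$ with $Z(f^k,1_S)\le M$ whenever $\min k\ge M$. We may take $M$ large enough for Step 1 to apply. By (1), the integral of $|f_l|^s$ over $\pi^MO^n$ is then at most $M\sum_kq^{-|k|}<\infty$. ∎

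The estimates for exponential sums and congruences in [Z2] use one more consequence of the toric computation: a bound on the order of the leading poles. The two lemmas give this as well.

Assume (H3). A nonzero Jacobian minor at $0$ gives distinct indices $j(1),\dots,j(l-1)$ such that the monomial $x_{j(i)}$ occurs in $f_i$. Hence $d_i(a)\le a_{j(i)}$ for $i<l$, and $\nu(a)>0$ for every strictly positive $a$. Put
$$\gamma=\max_{a\in A}\frac{-\nu(a)}{d_l(a)}<0 .$$
There is a constant $c>0$ such that
$$\nu(k)+\sigma d_l(k)\ge c(\sigma-\gamma)|k|\qquad(k\in\mathbb N^n,\ \gamma\le\sigma\le1).\tag{5}$$
For $k\in A$ this follows from the definition of $\gamma$. For the other facet normals the left side is $|k|$, by (2). The general case follows from (3). Taking $\sigma=\gamma$ shows that adding strictly positive vectors to $A$ does not change $\gamma$. So $\gamma$ is the number $\gamma_{\boldsymbol f}$ of the local theorem in [Z2].

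**Proposition 4.** *In the Theorem, suppose $\gamma>-1$. Then the poles on $\operatorname{Re}s=\gamma$ have order at most $\delta=n-l+1$.*

*Proof.* Fix a decomposition (3) for each $k\in\mathbb N^n$. We claim that there is an $M$ such that, whenever $\min k\ge M$:

(i) for $\chi=1$, we have $Z(f^k,1_S)\le M$ for all $s\in[\gamma,1]$;

(ii) if $V_f$ meets $\pi^kS$, the normals $a$ with $\theta_a(k)>M$ span a space of dimension at most $\delta$.

If not, choose an exception for each $M$, and pass to a subsequence with $F$ and $I$ as in the proof of Lemma 2. By Lemma 1, (i) holds eventually, so (ii) fails eventually. Then $I$ spans a space of dimension greater than $\delta$, and by compactness $V_F$ contains a point $u\in S$.

Each $F_i$ is weighted homogeneous for every integer vector $w$ in the span of $I$. By Euler's identity, $(w_ju_j)_j$ lies in the common kernel of $dF_1,\dots,dF_{l-1}$ at $u$. These $w$ form a direct summand of $\mathbb Z^n$ of rank greater than $\delta$. So the kernel has dimension greater than $\delta$, in any characteristic. This contradicts the regularity of $F$ and proves the claim.

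We may enlarge $M$ so that Step 1 applies to $B=\pi^MO^n$. Let $Q$ be the set of $k\in\mathbb N^n$ with $\min k\ge M$ such that $V_f$ meets $\pi^kS$. By (ii), $Q$ lies within bounded distance of finitely many subspaces of dimension at most $\delta$. So the number of its points with $|k|\le R$ is at most a constant times $R^\delta$, for $R\geq 1$. By (1), (i) and (5), for $\gamma<\sigma\le1$,
$$\int_{V_f\cap B}|f_l|^\sigma\,d\mu_f\ \le\ M\sum_{k\in Q}q^{-c(\sigma-\gamma)|k|}\ \le\ C'(\sigma-\gamma)^{-\delta}.$$
The corresponding integral over the rest of $\operatorname{supp}\Phi$ stays bounded, by Lemma 1(a). So the integral $Z(f,\Phi)$ is holomorphic on $\operatorname{Re}s>\gamma$ and agrees there with its rational continuation. It grows at most like $(\operatorname{Re}s-\gamma)^{-\delta}$ as $\operatorname{Re}s\downarrow\gamma$, which gives the bound on the orders. ∎

## References

[BFP] C. Berkesch, J. Forsgård, M. Passare, *Euler–Mellin integrals and A-hypergeometric functions*, Michigan Math. J. 63 (2014); arXiv:1103.6273.

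[D] J. Denef, *Poles of p-adic complex powers and Newton polyhedra*, Nieuw Arch. Wisk. (4) 13 (1995), 289–295.

[DH] J. Denef, K. Hoornaert, *Newton polyhedra and Igusa's local zeta function*, J. Number Theory 89 (2001), 31–64.

[NP] L. Nilsson, M. Passare, *Mellin transforms of multivariate rational functions*, J. Geom. Anal. 23 (2013); arXiv:1010.5060.

[O] M. Oka, *Non-degenerate Complete Intersection Singularity*, Hermann, Paris, 1997.

[SZ] D. Segers, W. A. Zúñiga-Galindo, *Exponential sums and polynomial congruences along p-adic submanifolds*, Finite Fields Appl. 17 (2011); arXiv:0910.1887.

[W] A. Weil, *Fonction zêta et distributions*, Séminaire Bourbaki, Exp. 312 (1966).

[Z1] W. A. Zúñiga-Galindo, *Local zeta functions and Newton polyhedra*, Nagoya Math. J. 172 (2003), 31–58; arXiv:math/0204241.

[Z2] W. A. Zúñiga-Galindo, *Local zeta functions supported on analytic submanifolds and Newton polyhedra*, Int. Math. Res. Not. (2009); arXiv:0903.2289.
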